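\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ldual}[1]{{}^*\!#1}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kk}[1]{k\langle #1\rangle}

\title{Separable and Quasi-Frobenius Pairs of Functors\\ for Ring Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

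Frobenius extensions go back to F.~Kasch \cite{Kasch}. A ring extension $A\subseteq E$ is \emph{Frobenius} if $E_A$ is finitely generated projective and $E^*=\Hom_A(E_A,A_A)$ is isomorphic to $E$ as an $A$-$E$-bimodule. K.~Morita \cite{Morita65} showed that this happens exactly when the two adjoints of the restriction functor agree. Although the definition singles out one side, the notion is left-right symmetric. M.~Zarouali-Darkaoui \cite[Theorems 2.10 and 2.11]{Zarouali}, building on \cite{CGN}, carried this theory over to corings: a Frobenius pair of functors is represented by two bicomodules, each dual to the other, and for coseparable corings, flat on both sides, the symmetry persists.

In 1964 B.~M\"uller \cite{Mueller} introduced \emph{left} and \emph{right quasi-Frobenius} (QF) extensions. Here one only asks that one of $E$ and $E^*$ be a direct summand of a finite power of the other; see \cite{CNV} for the functorial theory. The two notions agree under finiteness conditions, for instance for finite-dimensional algebras. To our knowledge it has remained open whether they always agree.

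A second problem concerns \emph{biseparable} extensions, that is, split separable extensions which are finitely generated projective on both sides. Motivated by the axioms for subfactors of finite index, S.~Caenepeel and L.~Kadison \cite{CK} asked whether these are Frobenius, or at least QF \cite[Problem 3.8]{CK}. Kadison and K.~Szlach\'anyi proved that they are QF in depth two \cite[Theorem 7.4]{KS}. J.~G\'omez-Torrecillas, F.~J.~Lobillo, G.~Navarro and J.~P.~S\'anchez-Hern\'andez \cite{GLNS} answered the Frobenius question negatively, with an Ore extension lying over a commutative polynomial ring. Theirs is the closest earlier result to ours.

The same question can be put for pairs of rings. \emph{Separable equivalence} \cite{Kadison95,Linckelmann} is a weakening of Morita equivalence, and it is called \emph{symmetric} if it can be realized by a Frobenius pair of functors. For symmetric algebras this is always possible \cite{Peacock,Kadison19}. A single non-Frobenius bimodule does not decide the general case, since another bimodule between the same rings could be Frobenius.

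We answer all three questions in the negative.
\begin{enumerate}[(1)]
\item There is a left QF extension which is not right QF, and it can be chosen biseparable (Corollary \ref{onesided}).
\item Over every field there is a biseparable extension of algebras of dimensions $4$ and $16$ which is QF on neither side (Corollary \ref{finite}). It has depth three, so the theorem of Kadison and Szlach\'anyi is sharp. There is also a biseparable extension, QF on neither side, whose centralizer is the ground field (Theorem \ref{irreducible}).
\item In characteristic zero, two smooth affine domains are separably equivalent if and only if they have the same dimension. Such a domain is symmetrically separably equivalent to a polynomial ring if and only if its canonical class is torsion (Theorem \ref{smooth}). In particular, there are two separably equivalent Dedekind domains with no nonzero Frobenius bimodule between them (Corollary \ref{dedekind}).
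\end{enumerate}

Our method is that of \cite{Zarouali}: functors are replaced by the bimodules representing them, and adjoints by duals. We take the dual twice, so that each question becomes a comparison of a bimodule $X$ with $X^{**}$, and then look for situations in which $X\mapsto X^{**}$ is a shift or a twist. The passage from bimodules to extensions through endomorphism rings is due to Morita \cite{Morita67} and, for separability, to K.~Sugano \cite{Sugano}; it is also used in \cite{CK}.

Section \ref{notations} fixes the terminology, and Section \ref{general} contains the criterion in terms of $X^{**}$. In Section \ref{qf} we apply it to skew dual numbers, and in Section \ref{filtered} to filtered vector spaces. Section \ref{separable} treats separable equivalence.

\section{Basic notations}\label{notations}

Rings are associative and unital, $k$ is a field, and an unadorned $\otimes$ is taken over $k$. We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$, and $M\in\add(N)$ if $M\mid N^r$ for some $r$. Unless we say otherwise, these refer to bimodules.

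An $A$-$B$-bimodule $M$ is \emph{biprojective} if ${}_AM$ and $M_B$ are finitely generated projective. This property is preserved by tensor products. The \emph{right} and \emph{left duals} of $M$ are the $B$-$A$-bimodules
\[
M^*=\Hom_B(M_B,B_B),\qquad \ldual{M}=\Hom_A({}_AM,{}_AA).
\]
If $M_B$ is finitely generated projective, then so is ${}_BM^*$, we have $\ldual{(M^*)}\simeq M$, and
\begin{equation}\label{dualtensor}
(M\otimes_BN)^*\simeq N^*\otimes_BM^*
\end{equation}
for every $B$-$C$-bimodule $N$. A biprojective $M$ is \emph{Frobenius} if $M^*\simeq\ldual{M}$.

Let $A\subseteq E$ be a ring extension with $E$ biprojective over $A$. The restriction functor on right modules has left adjoint $-\otimes_AE$ and right adjoint $-\otimes_AE^*$, where $E$ and $E^*=\Hom_A(E_A,A_A)$ are viewed as $A$-$E$-bimodules. The extension is
\begin{itemize}
\item \emph{left QF} if $E^*\in\add(E)$;
\item \emph{right QF} if $E\in\add(E^*)$;
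\item \emph{Frobenius of the second kind} \cite{NT} if $E^*\simeq E$ after twisting the left action by an automorphism of $A$.
\end{itemize}
By taking left duals, the first condition is equivalent to $E\in\add(\ldual{E})$ as $E$-$A$-bimodules, so it is the mirror image of the second.

The extension is \emph{biseparable} if, besides being biprojective, it is \emph{split} (the inclusion has an $A$-bimodule retraction) and \emph{separable} (the multiplication $E\otimes_AE\to E$ has an $E$-bimodule section). It has \emph{depth three} \cite{BDK} if $E\otimes_AE\in\add(E)$ as $A$-bimodules. Its \emph{centralizer} is the ring of elements of $E$ that commute with $A$.

\section{Adjoint functors and endomorphism rings}\label{general}

We begin with a form of the Eilenberg--Watts theorem. Let $\cP$ be an additive category with an object $G$ such that every object is a direct summand of a finite power of $G$, and put $A=\End(G)$. To an additive functor $F:\cP\to\cP$ we attach the $A$-bimodule
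\[
X_F=\Hom(G,FG),\qquad a\cdot x\cdot b=F(a)\circ x\circ b .
\]

\begin{lemma}\label{watts}
Let $F$ and $H$ be additive endofunctors of $\cP$.
\begin{enumerate}[(1)]
\item $X_F$ is a finitely generated projective right $A$-module, and $X_{HF}\simeq X_F\otimes_AX_H$.
\item Natural transformations $F\to H$ correspond bijectively to bimodule maps $X_F\to X_H$.
\item If $H$ is right adjoint to $F$, then $X_H\simeq X_F^*$. In particular, $X_H$ is biprojective.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Hom(G,-)$ is a fully faithful embedding of $\cP$ into the finitely generated projective right $A$-modules. The natural map
\[
\Hom(G,V)\otimes_AX_F\to\Hom(G,FV),\qquad v\otimes x\mapsto F(v)\circ x,
\]
is bijective for $V=G$, hence for every $V$. So the embedding identifies $F$ with $-\otimes_AX_F$, which gives (1) and (2). For (3) we have $X_F^*\simeq\Hom(FG,G)\simeq\Hom(G,HG)$, and these isomorphisms respect both actions by naturality.
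\end{proof}

The next theorem is our criterion. Compare \cite{Morita67,Sugano} and \cite[Section 2]{CK}.

\begin{theorem}\label{criterion}
Let $X$ be an $A$-bimodule such that $X$ and $X^*$ are biprojective. Suppose that $A\mid X\otimes_AN$ and $A\mid N'\otimes_AX$ for some $A$-bimodules $N$ and $N'$. Put $E=\End(X_A)$.
\begin{enumerate}[(1)]
\item The left action on $X$ embeds $A$ in $E$. The extension $A\subseteq E$ is biseparable, and its centralizer is the ring of bimodule endomorphisms of $X$.
\item The extension is left QF if and only if $X^{**}\in\add(X)$.
\item The extension is right QF if and only if $X\in\add(X^{**})$.
\item $E^*\simeq E$ as right $E$-modules if and only if $X^{**}\simeq X$ as right $A$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $E\simeq X\otimes_AX^*$ as $E$-bimodules, so $E$ is biprojective over $A$. The description of the centralizer is clear.

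Choose bimodule maps $i:A\to X\otimes_AN$ and $j:X\otimes_AN\to A$ with $ji=1$. Then
\[
E\to\End(A_A)=A,\qquad f\mapsto j\circ(f\otimes_AN)\circ i,
\]
is an $A$-bimodule retraction of the map $A\to E$. Hence this map is injective and split.

Let $j':N'\otimes_AX\to A$ be a split epimorphism of bimodules. It factors through the evaluation $\ev:X^*\otimes_AX\to A$ by means of the bimodule map $N'\to X^*$, $n\mapsto j'(n\otimes-)$. Therefore $\ev$ has a bimodule section $s$. The multiplication of $E$ is the map
\[
X\otimes_A\ev\otimes_AX^*:\ X\otimes_AX^*\otimes_AX\otimes_AX^*\to X\otimes_AX^*,
\]
and $X\otimes_As\otimes_AX^*$ is an $E$-bimodule section of it. This proves (1).

Since $\ev$ is surjective, $X_A$ is a progenerator. Thus $-\otimes_AX^*$ is an equivalence from right $A$-modules to right $E$-modules, and hence also from $A$-bimodules to $A$-$E$-bimodules. It sends $X$ to $E$. Applying \eqref{dualtensor} to the $E$-$A$-bimodule $X$ and the $A$-bimodule $X^*$, we get
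\[
E^*\simeq(X\otimes_AX^*)^*\simeq X^{**}\otimes_AX^*
\]
as $A$-$E$-bimodules. So the equivalence sends $X^{**}$ to $E^*$, and (2), (3) and (4) follow.
\end{proof}

\section{Applications to quasi-Frobenius extensions}\label{qf}

In this section $K$ is a nonzero commutative ring, $\sigma$ is an automorphism of $K$, and
\[
A=K[x;\sigma]/(x^2),\qquad xc=\sigma(c)x\quad(c\in K).
\]
The elements $1,x$ form a basis of $A$ over $K$ on either side. For an idempotent $e\in K$ and $n\in\mathbb{Z}$, consider the $K$-subbimodule $Ket^n$ of the skew Laurent ring $K[t,t^{-1};\sigma]$, where $tc=\sigma(c)t$. It is biprojective, and so is the $A$-bimodule
\[
Y(e,n)=A\otimes_KKet^n\otimes_KA .
\]

\begin{lemma}\label{shift}
We have $Y(e,n)^*\simeq Y(\sigma^{-n}(e),-n-1)$. In particular,
\[
Y(e,0)^*\simeq Y(e,-1)\qquad\text{and}\qquad Y(e,0)^{**}\simeq Y(\sigma(e),0).
\]
\end{lemma}

\begin{proof}
We dualize the three factors. The right dual of ${}_KA_A$ is ${}_AA_K$. Since $Ket^n=t^n\sigma^{-n}(e)K$, multiplication in the Laurent ring identifies $(Ket^n)^*$ with $K\sigma^{-n}(e)t^{-n}$.

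For the factor ${}_AA_K$, define $\mu\in\Hom_K(A_K,K_K)$ by $\mu(c+xd)=d$. Then $(\mu x)(c+xd)=c$, so $\mu x,\mu$ is the basis dual to $1,x$. Moreover $c\mu=\mu\sigma(c)$ for $c\in K$. Hence $\Hom_K(A_K,K_K)$ is a free right $A$-module on $\mu$. Since also $ct^{-1}=t^{-1}\sigma(c)$, the assignment $\mu a\mapsto t^{-1}\otimes a$ is an isomorphism of $K$-$A$-bimodules
\[
({}_AA_K)^*\simeq Kt^{-1}\otimes_KA .
\]
Now \eqref{dualtensor} gives $Y(e,n)^*\simeq A\otimes_KK\sigma^{-n}(e)t^{-n}\otimes_KKt^{-1}\otimes_KA$, as claimed.
\end{proof}

\begin{lemma}\label{support}
For idempotents $e,f\in K$, the following statements are equivalent:
\begin{enumerate}[(a)]
\item $Y(f,0)\in\add(A\oplus Y(e,0))$;
\item $f\in Ke$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(b)\Rightarrow(a)$ We have $Ke=Kf\oplus K(e-f)$, so $Y(f,0)\mid Y(e,0)$.

$(a)\Rightarrow(b)$ Consider the condition $x(1-e)Nx=0$ on an $A$-bimodule $N$. It holds for $N=A$, because $xAx=0$. It holds for $N=Y(e,0)$, because $x(1-e)A=xK(1-e)$ and $1-e$ annihilates $Ke$. It passes to direct sums and direct summands, so it holds for $Y(f,0)$. Therefore
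\[
0=x(1-e)(1\otimes f\otimes1)x=x\otimes(1-e)f\otimes x .
\]
As $x$ belongs to a basis of $A$ over $K$ on either side, we get $(1-e)f=0$.
\end{proof}

\begin{theorem}\label{main}
Let $e\in K$ be an idempotent, $X=A\oplus Y(e,0)$ and $E=\End(X_A)$. Then $A\subseteq E$ is biseparable. It is left QF if and only if $\sigma(e)\in Ke$, and it is right QF if and only if $e\in K\sigma(e)$.
\end{theorem}

\begin{proof}
By Lemma \ref{shift}, $X^*\simeq A\oplus Y(e,-1)$ is biprojective and $X^{**}\simeq A\oplus Y(\sigma(e),0)$. Apply Theorem \ref{criterion} with $N=N'=A$, and then Lemma \ref{support}.
\end{proof}

\begin{corollary}\label{onesided}
For every field $k$ there is a biseparable extension of $k$-algebras which is left QF but not right QF, and one which is right QF but not left QF.
\end{corollary}

\begin{proof}
Let $K$ be the algebra of all functions $\mathbb{Z}\to k$, and put $\sigma(c)(n)=c(n-1)$. Let $e$ be the characteristic function of $\{n\geq0\}$. Then $\sigma(e)$ is that of $\{n\geq1\}$, so $\sigma(e)\in Ke$ and $e\notin K\sigma(e)$. For the second extension use $1-e$.
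\end{proof}

\begin{remark}
The infinitely many idempotents of $K$ account for the asymmetry. For any biprojective extension, the endomorphism rings of the $A$-$E$-bimodules $E$ and $E^*$ are both isomorphic to the centralizer. If this ring is semiperfect, then $E$ and $E^*$ are finite sums of bimodules with local endomorphism rings, with the same number of isomorphism classes of summands. An inclusion between $\add(E)$ and $\add(E^*)$ is then an equality.
\end{remark}

\begin{corollary}\label{finite}
For every field $k$ there is a biseparable extension $A\subseteq E$ of depth three, with $\dim_kA=4$ and $\dim_kE=16$, which is neither left nor right QF. Moreover, $E^*$ and $E$ are not isomorphic as right $E$-modules, so the extension is not Frobenius of the second kind.
\end{corollary}

\begin{proof}
Let $K=ke_0\times ke_1$, let $\sigma$ exchange $e_0$ and $e_1$, and take $e=e_0$. By Theorem \ref{main}, the extension is biseparable and is QF on neither side.

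Each $e_iAe_j$ has dimension one. Put $P_{ij}=Ae_i\otimes e_jA$. Then $\dim_kP_{ij}=4$ and $P_{ij}\otimes_AP_{lm}\simeq P_{im}$. By Lemma \ref{shift},
\[
X\simeq A\oplus P_{00},\qquad X^*\simeq A\oplus P_{01},\qquad X^{**}\simeq A\oplus P_{11}.
\]
Hence $E\simeq X\otimes_AX^*\simeq A\oplus P_{00}\oplus P_{01}^2$ as an $A$-bimodule. This gives $\dim_kE=16$ and $E\otimes_AE\in\add(E)$. As right modules, $X\simeq(e_0A)^3\oplus e_1A$ and $X^{**}\simeq e_0A\oplus(e_1A)^3$. These are not isomorphic, by the Krull--Schmidt theorem, and Theorem \ref{criterion}(4) gives the last assertion.
\end{proof}

\section{Applications to irreducible extensions}\label{filtered}

In Section \ref{qf} both splittings come from the Frobenius summand $A$ of $X$. One might therefore hope for a positive answer to the problem of Caenepeel and Kadison when the extension is \emph{irreducible}, meaning that its centralizer is the ground field, as for an irreducible subfactor. We show that this fails too.

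\subsection{Functors on filtered vector spaces}

A \emph{filtered space} is a $k$-vector space $V$ with an increasing family of subspaces $(V_n)_{n\in\mathbb{Z}}$. Morphisms are the linear maps preserving these subspaces. Let $\kk{i}$ be the space $V=k$ with $V_n=k$ for $n\geq i$ and $V_n=0$ for $n<i$. Let $\cP$ be the category of filtered spaces isomorphic to $\bigoplus_{i\in\mathbb{Z}}\kk{i}^{m_i}$ for a bounded family of non-negative integers $(m_i)$. Lemma \ref{watts} applies to $\cP$ with $G=\bigoplus_i\kk{i}$. Here $A=\End(G)$ is the algebra of column-finite upper triangular $\mathbb{Z}\times\mathbb{Z}$ matrices over $k$.

\begin{definition}
A \emph{kernel} is a finite-dimensional vector space $U$ with subspaces $U(i,n)$, for $i,n\in\mathbb{Z}$, satisfying the following conditions.
\begin{enumerate}[(a)]
\item $U(i+1,n)\subseteq U(i,n)\subseteq U(i,n+1)$.
\item For fixed $i$, the space $U(i,n)$ is $0$ for $n\ll0$ and $U$ for $n\gg0$. For fixed $n$, it is $U$ for $i\ll0$ and $0$ for $i\gg0$.
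\item There is a constant $c$ such that, for each $n$, we have $U(i,n)\neq U(i,n-1)$ for at most $c$ values of $i$, and, for each $i$, we have $U(i,n)\neq U(i+1,n)$ for at most $c$ values of $n$.
\end{enumerate}
A morphism of kernels $U\to U'$ is a linear map sending each $U(i,n)$ into $U'(i,n)$.
\end{definition}

For a kernel $U$ define
\[
F_U(V)=U\otimes V,\qquad F_U(V)_n=\sum_iU(i,n)\otimes V_i .
\]
This functor commutes with direct sums, and $F_U(\kk{i})$ is the space $U$ with the finite filtration $(U(i,n))_n$. By (c), each $\kk{n}$ occurs in $F_U(G)$ at most $c\dim U$ times. So $F_U$ is an endofunctor of $\cP$.

The dual space $U^\vee=\Hom_k(U,k)$ becomes a kernel if we put
\[
U^\vee(n,i)=U(i,n-1)^\perp ;
\]
indeed, this exchanges the two halves of each of (a), (b) and (c). Dualizing twice gives a shift:
\begin{equation}\label{doublekernel}
U^{\vee\vee}(i,n)=U(i-1,n-1).
\end{equation}
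In particular, every kernel is isomorphic to the dual of a kernel.

\begin{lemma}\label{kernels}
\begin{enumerate}[(1)]
\item Natural transformations $F_U\to F_{U'}$ correspond bijectively to morphisms of kernels $U\to U'$.
\item $F_{U^\vee}$ is right adjoint to $F_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A morphism of kernels clearly gives a natural transformation. Conversely, the component of a natural transformation at $\kk{i}$ is a linear map $\eta_i:U\to U'$ sending $U(i,n)$ into $U'(i,n)$ for all $n$. The identity of $k$ is a morphism $\kk{i+1}\to\kk{i}$, so $\eta_i$ does not depend on $i$. These components determine the transformation, by naturality with respect to the inclusions of the summands.

(2) We check that the bijection $\Hom_k(U\otimes V,W)\simeq\Hom_k(V,U^\vee\otimes W)$ matches the filtered maps. A linear map between direct sums is filtered if and only if all its components are, so we may take $V=\kk{i}$ and $W=\kk{n}$. An element $\varphi\in U^\vee$ is filtered as a map $F_U(\kk{i})\to\kk{n}$ if and only if it vanishes on $U(i,n-1)$. It is filtered as a map $\kk{i}\to F_{U^\vee}(\kk{n})$ if and only if $\varphi\in U^\vee(n,i)$. These are the same condition.
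\end{proof}

\subsection{An irreducible biseparable extension}

Doubling the indices of a filtration is a functor with a left inverse, and halving them is a functor with a right inverse. We glue the two functors at a single point.

\begin{theorem}\label{irreducible}
Let $A$ be the algebra of column-finite upper triangular $\mathbb{Z}\times\mathbb{Z}$ matrices over a field $k$. There is a biseparable extension $A\subseteq E$ with centralizer $k$ which is neither left nor right QF.
\end{theorem}

\begin{proof}
Let $U=ku\oplus kv$. For $(i,n)\neq(0,0)$, let $U(i,n)$ be the coordinate subspace determined by
\[
u\in U(i,n)\iff 2i\leq n,\qquad v\in U(i,n)\iff i\leq 2n ,
\]
and put $U(0,0)=k(u+v)$. Since $U(1,0)=U(0,-1)=0$ and $U(-1,0)=U(0,1)=U$, condition (a) holds. Conditions (b) and (c) are immediate. Put $F=F_U$ and $X=X_F$. By Lemmas \ref{watts} and \ref{kernels}, the bimodules $X$ and $X^*$ are biprojective, and $X^{**}$ is the bimodule attached to $U^{\vee\vee}$.

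Define endofunctors $H$ and $H'$ of $\cP$, which do not change the underlying space, by
\[
H(V)_i=V_{2i+1},\qquad H'(V)_i=V_{\lfloor(i+1)/2\rfloor}.
\]
They send $\kk{m}$ to $\kk{\lfloor m/2\rfloor}$ and to $\kk{2m-1}$, respectively. The exceptional space $U(0,0)$ does not occur in $HF$, because $2i+1\neq0$. It does not contribute to $FH'$ either, because there the term with index $2m$ is contained in the term with index $2m-1$. We obtain
\begin{align*}
HF(V)_i&=\sum_jU(j,2i+1)\otimes V_j=(u\otimes V_i)\oplus(v\otimes V_{4i+2}),\\
FH'(V)_n&=\sum_mU(2m-1,n)\otimes V_m=(u\otimes V_{\lfloor(n+2)/4\rfloor})\oplus(v\otimes V_n).
\end{align*}
So the identity functor is a direct summand of both $HF$ and $FH'$. By Lemma \ref{watts}, $A\mid X\otimes_AX_H$ and $A\mid X_{H'}\otimes_AX$. Theorem \ref{criterion} shows that $A\subseteq E=\End(X_A)$ is biseparable.

An endomorphism of the kernel $U$ preserves the three lines
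\[
U(-1,-2)=ku,\qquad U(1,1)=kv,\qquad U(0,0)=k(u+v),
\]
so it is a scalar. By \eqref{doublekernel} the same holds for $U^{\vee\vee}$. Hence $X$ and $X^{**}$ both have endomorphism ring $k$, and the centralizer is $k$.

Suppose that one of $X$ and $X^{**}$ lies in $\add$ of the other. Its identity is then a sum of maps factoring through the other, and one of these maps is a nonzero scalar. Since both bimodules are indecomposable, $X\simeq X^{**}$. By \eqref{doublekernel}, this forces $\dim U(i,n)=\dim U(i-1,n-1)$ for all $i$ and $n$. But $\dim U(2,3)=1$ and $\dim U(1,2)=2$. By Theorem \ref{criterion}, the extension is QF on neither side.
\end{proof}

\section{Applications to separable equivalence}\label{separable}

Write $A\preceq B$ if there are biprojective bimodules ${}_AM_B$ and ${}_BN_A$ with $A\mid M\otimes_BN$. This relation is transitive. The rings are \emph{separably equivalent} if $A\preceq B$ and $B\preceq A$. By taking direct sums, one pair $(M,N)$ can then be used in both directions. The rings are \emph{symmetrically separably equivalent} if there is a Frobenius bimodule ${}_AM_B$ with
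\[
A\mid M\otimes_BM^*\qquad\text{and}\qquad B\mid M^*\otimes_AM .
\]

In this section $k$ has characteristic zero, and $k$ acts centrally on all bimodules. A \emph{smooth affine domain} is a finitely generated commutative $k$-algebra $A$ which is a regular domain. If its dimension is $d$, its \emph{canonical module} is the invertible module $\omega_A=\bigwedge^d\Omega_{A/k}$.

The first lemma uses the classical properties of the Noether different \cite{AB}.

\begin{lemma}\label{projections}
Let $A$ be a smooth affine domain of dimension $d$, and let $B=k[y_1,\dots,y_d]$. There is a bimodule ${}_AM_B$ such that $M$ and $\ldual{M}$ are biprojective, $A\mid M\otimes_B\ldual{M}$ and $B\mid\ldual{M}\otimes_AM$.
\end{lemma}

\begin{proof}
Fix a maximal ideal $\mathfrak{m}$ of $A$. Send the $y_i$ to sufficiently general linear combinations of a finite set of algebra generators of $A$. By Noether normalization this gives a finite embedding $\pi:B\to A$. We may also require that the $d\pi(y_i)$ span $\Omega_{A/k}/\mathfrak{m}\Omega_{A/k}$: both conditions hold outside the zeros of a nonzero polynomial in the coefficients, and $k$ is infinite. Since $A$ is Cohen--Macaulay and $B$ is regular, $A$ is a projective $B$-module.

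Let $I$ be the kernel of the multiplication $\mu:A\otimes_BA\to A$. The module $I/I^2=\Omega_{A/B}$ vanishes at $\mathfrak{m}$, so $(s\otimes1)I\subseteq I^2$ for some $s\notin\mathfrak{m}$. The determinant trick gives an integer $r$ and an element $z\in(s\otimes1)^r+I$ with $zI=0$. Thus $z$ commutes with $A$ in the bimodule $A\otimes_BA$, and $\mu(z)\notin\mathfrak{m}$.

As $\mathfrak{m}$ varies, the elements $\mu(z)$ generate the unit ideal. So there are finitely many such embeddings $\pi_j$, and $A$-central elements $z_j$ of the corresponding bimodules $A\otimes_BA$, with $\sum_j\mu(z_j)=1$. Let $M_j$ be $A$, viewed as an $A$-$B$-bimodule through $\pi_j$. Then $\ldual{M_j}$ is $A$, viewed as a $B$-$A$-bimodule, and both are biprojective. The map $a\mapsto(az_j)_j$ is a bimodule section of the sum of the multiplications
\[
\bigoplus_jM_j\otimes_B\ldual{M_j}\to A .
\]
Hence $M=\bigoplus_jM_j$ satisfies $A\mid M\otimes_B\ldual{M}$.

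Finally, $\pi_1$ is a finite projective extension of commutative rings, so it splits as a map of $B$-modules. This gives $B\mid\ldual{M_1}\otimes_AM_1$.
\end{proof}

The second lemma is a known consequence of Grothendieck duality; see \cite{VdB} for sheaf bimodules. We include the short proof.

\begin{lemma}\label{canonical}
Let $A$ and $B$ be smooth affine domains of dimension $d$, and let ${}_AM_B$ be biprojective. Then
\[
\omega_A^{-1}\otimes_AM^*\simeq\omega_B^{-1}\otimes_B\ldual{M}
\]
as modules over $R=A\otimes B$.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a resolution of $A$ of length $d$ by finitely generated projective $A\otimes A$-modules. By the fundamental local isomorphism \cite[III.7.2]{Hartshorne}, the only cohomology of
\[
Q^\bullet=\Hom_{A\otimes A}(P_\bullet,A\otimes A)
\]
is $\omega_A^{-1}$, in degree $d$. The complex $P_\bullet\otimes_AM$ is a projective resolution of $M$ over $R$, and
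\[
\Hom_R(P_\bullet\otimes_AM,R)\simeq Q^\bullet\otimes_AM^*,
\]
as one sees by replacing $P_\bullet$ with $A\otimes A$. Taking the top cohomology gives $\Ext^d_R(M,R)\simeq\omega_A^{-1}\otimes_AM^*$. Exchanging the roles of $A$ and $B$ gives $\Ext^d_R(M,R)\simeq\omega_B^{-1}\otimes_B\ldual{M}$.
\end{proof}

\begin{theorem}\label{smooth}
Two smooth affine domains are separably equivalent if and only if they have the same dimension. For a smooth affine domain $A$ of dimension $d$ and $B=k[y_1,\dots,y_d]$, the following statements are equivalent:
\begin{enumerate}[(a)]
\item $A$ and $B$ are symmetrically separably equivalent;
\item there is a nonzero Frobenius $A$-$B$-bimodule;
\item $\omega_A$ has finite order in $\Pic(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Domains of the same dimension are separably equivalent by Lemma \ref{projections} and transitivity. Conversely, tensoring with a biprojective bimodule is exact and preserves projectives. So $A\preceq A'$ implies that the global dimension of $A$ is at most that of $A'$. For smooth affine domains the global dimension is the Krull dimension, and the first assertion follows.

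Since $\omega_B\simeq B$, Lemma \ref{canonical} gives
\begin{equation}\label{twist}
M^*\simeq\omega_A\otimes_A\ldual{M}
\end{equation}
for every biprojective $A$-$B$-bimodule $M$.

$(a)\Rightarrow(b)$ This is clear.

$(b)\Rightarrow(c)$ If $M\neq0$ is Frobenius, then $\ldual{M}$ is a projective $A$-module of some rank $n>0$, and $\omega_A\otimes_A\ldual{M}\simeq\ldual{M}$ by \eqref{twist}. Taking $n$-th exterior powers gives $\omega_A^{\otimes n}\simeq A$.

$(c)\Rightarrow(a)$ Let $m$ be the order of $\omega_A$, let $M$ be as in Lemma \ref{projections}, and put
\[
L=\bigoplus_{i=0}^{m-1}\omega_A^{\otimes i}\otimes_AM .
\]
This bimodule is biprojective, and $\omega_A\otimes_A\ldual{L}\simeq\ldual{L}$. So $L$ is Frobenius by \eqref{twist}. As $M\mid L$ and $\ldual{M}\mid\ldual{L}\simeq L^*$, Lemma \ref{projections} gives both splittings.
\end{proof}

\begin{corollary}\label{dedekind}
There is a Dedekind domain $A$ which is separably equivalent to $\mathbb{Q}[y]$, although every Frobenius $A$-$\mathbb{Q}[y]$-bimodule is zero.
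\end{corollary}

\begin{proof}
Take $k=\mathbb{Q}$, which acts centrally on every bimodule between $\mathbb{Q}$-algebras. Let $C$ be the smooth projective curve of genus two given by $v^2=u^6+u^2+1$, and consider its points $P=(0,1)$ and $P'=(0,-1)$. Let $A$ be the coordinate ring of the affine curve $C\setminus\{P\}$. Then $\Pic(A)=\Pic(C)/\mathbb{Z}[P]$, and $P+P'$ is a canonical divisor of $C$. Comparing degrees, $\omega_A$ has finite order if and only if $[P-P']$ has finite order in $\Pic(C)$.

The map $(u,v)\mapsto(u^2,v)$ takes $C$ onto the elliptic curve $v^2=w^3+w+1$. It pushes $[P-P']$ forward to the point $2\cdot(0,1)=(1/4,-9/8)$. This point is not integral, so it has infinite order by the Nagell--Lutz theorem. Now apply Theorem \ref{smooth}.
\end{proof}

\begin{remark}
The two equivalence relations also differ for finite-dimensional algebras, if these may be disconnected. Let $T$ be the algebra of upper triangular $2\times2$ matrices. Since $k\preceq T$, the algebras $k\times T$ and $T$ are separably equivalent. A symmetric equivalence would give a nonzero Frobenius $k$-$T$-bimodule $M$. Then $M_T$ would be projective and injective, hence a sum of $r>0$ copies of the two-dimensional indecomposable module. This is impossible, since $\dim_k\ldual{M}=2r$ and $\dim_kM^*=r$. We have not decided whether the two relations agree for connected finite-dimensional algebras.
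\end{remark}

\end{document}
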